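# Probing Light Stop Pairs at the ILC without a Background Prediction

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a discovery test for $e^+e^-\to\tilde t_1\tilde t_1^*\to c\bar c\,\chi^0_1\chi^0_1$ that needs neither a trained classifier nor a predicted background rate. First, we prove that the energies of the decay products lie in an explicit region, whatever is radiated before the stops decay. Over a stated range of opening angles, no smaller region keeps the whole signal. Second, we give event weights that equal one in this region and cancel every background whose hadrons come from a single electroweak current. For an ideal detector the cancellation holds to all orders in QCD and gives a $p$-value valid for any number of events. We also derive in closed form a virtual-photon background not listed in earlier stop simulations. For the benchmark of Bi, Yan and Yin, whose neural network needs 37 fb$^{-1}$ with an exactly known background, our leading-order estimate is 39 fb$^{-1}$ with an unknown one, or 15 fb$^{-1}$ with polarized beams. A 930 GeV stop needs about 450 fb$^{-1}$ at a 2 TeV collider.

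## I. Introduction

Supersymmetry with conserved R-parity offers the lightest neutralino as a dark matter candidate. A bino-like neutralino can have the observed abundance if it coannihilates with a slightly heavier stop. The same small mass splitting makes the products of $\tilde t_1\to c\chi^0_1$ soft, and the stop is then difficult to see at a hadron collider.

Bi, Yan and Yin [1] showed that such stops escaped the early LHC cuts, and proposed looking for them at the ILC. For $(m_{\tilde t_1},m_{\chi^0_1})=(243,223)$ GeV and $\sqrt s=500$ GeV, they estimated that a neural network reaches $S/\sqrt{S+B}=5$ with 37 fb$^{-1}$.

Searches of this kind count events above a simulated background. A missing process or a poor description of soft jets can therefore imitate a signal. The kinematic boundaries that could isolate the signal have a separate difficulty, since they assume a known collision energy and are distorted by radiation.

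In this work we address both problems analytically. The main result is a weighted event count whose mean is exactly the expected number of selected stop events. It holds for any radiation spectrum and any mass splitting, and for single-current backgrounds of any rate, momentum spectrum and polarization.

Section II reviews existing bounds and methods. In Section III we derive the exact results. In Section IV we estimate the rates and apply the test to benchmark points. Section V gives our conclusions and the limitations of the method.

## II. Current bounds and earlier search methods

- **LHC.** The ATLAS monojet search excludes nearly degenerate stops up to about 550 GeV [2]. For four-body decays, CMS excludes masses up to 480 and 700 GeV at splittings of 10 and 80 GeV [3]. Its general search for compressed spectra reaches about 780 GeV in the most favourable case [4]. We use the point of Ref. [1] for comparison and add a heavier one.

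- **Linear collider simulations.** Carena et al. [5] obtained signal efficiencies of up to 35% over a residual background of 11.7 fb, using a detector simulation with charm tagging. Drees and Éboli [6] used hard gluon emission to reach very small splittings. A recent full simulation treats the related stau search [7]. All these studies rely on a predicted background.

- **Kinematic boundaries.** The radiation-free constraints are known from Feng and Finnell [8] and Harland-Lang et al. [9]. The radiation-free bound $|\cos\Theta|\le\beta$ used below is due to Han, Kim and Song [10]. Refs. [9, 11] study the effects of radiation numerically, and Ref. [12] includes lost photons in kinematic limits for $\tau$ pairs. We know of no earlier statement of the inequality (3), or of the fact that radiation leaves the boundary unchanged over a range of angles.

- **Angular null tests.** A single current gives only two angular structures for the thrust axis [13], and vanishing higher moments have been proposed as null tests in $B$ decays [14]. We also borrow signed event weights [15] and testing with products of unit mean [16]. Our contribution is to combine these tools with the radiation-independent signal region.

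## III. Analysis of the event kinematics

### A. The signal region with arbitrary radiation

Let the two stops, or stop hadrons, have a common mass $m$ and four-velocities $u_1,u_2$ when they decay. In the laboratory,

$$
m(u_1+u_2)+k=(\sqrt s,\vec 0),\qquad \gamma=\frac{\sqrt s}{2m},\qquad \beta=\sqrt{1-\gamma^{-2}}>0 . \tag{1}
$$

Here $k$ is the total momentum of beamstrahlung, initial-state photons, gluons and fragmentation products. We use only that $k$ is *causal*, meaning $k^0\ge|\vec k|$.

Stop $i$ decays to a neutralino and a visible system of momentum $p_i=E_i(1,\vec n_i)$, with $|\vec n_i|\le1$. The neutralino mass shell fixes $u_i\cdot p_i$, so we can define the observables $\xi_i$ by

$$
E_i^*\equiv u_i\cdot p_i=\frac{m^2-m_\chi^2+p_i^2}{2m},\qquad \xi_i=1-\frac{E_i^*}{\gamma E_i}. \tag{2}
$$

**Result 1.** *For every causal $k$ and all real $t_1,t_2$,*

$$
t_1\xi_1+t_2\xi_2\le\beta^2N,\qquad
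N=\max\Big\{\frac{|t_1\vec n_1-t_2\vec n_2|}{\beta},\ |t_1-t_2|,\ 2(t_1+t_2)\Big\}, \tag{3}
$$

*where the last entry is omitted unless both $t_i$ are positive.*

*Proof.* Write $\delta=t_1-t_2$, $\Sigma=t_1+t_2$, $\vec V=t_1\vec n_1-t_2\vec n_2$ and $\ell_i=(1,\vec n_i)$. The argument works for any positive $N$ at least as large as the maximum in (3), so the case $N=0$ follows as a limit. Define

$$
A_\pm=\frac{N\pm\delta}{2}\Big(1,\pm\frac{\vec V}{N}\Big).
$$

Since $N\ge|\delta|$ and $|\vec V|/N\le\beta$, these vectors are causal. For any four-velocity $u$,

$$
u\cdot A_\pm\ge\sqrt{A_\pm^2}\ge\frac{N\pm\delta}{2\gamma}. \tag{4}
$$

We also have $A_+-A_-=(\delta,\vec V)=t_1\ell_1-t_2\ell_2$. We may therefore set

$$
\lambda=A_+-t_1\ell_1=A_--t_2\ell_2,\qquad \lambda^0=\frac{N-\Sigma}{2}.
$$

The vector $\lambda$ is causal. If either $t_i\le0$, it is a sum of causal vectors. If both are positive, then $N\ge2\Sigma$ and

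$$
|\vec\lambda|=\frac{|(N-\delta)t_1\vec n_1+(N+\delta)t_2\vec n_2|}{2N}\le\frac{N\Sigma-\delta^2}{2N}\le\frac\Sigma2\le\lambda^0 .
$$

Hence $\lambda\cdot k\ge0$, and (1) gives $\lambda\cdot(u_1+u_2)\le\gamma(N-\Sigma)$. Using $u_i\cdot\ell_i=\gamma(1-\xi_i)$ and (4), we find

$$
\gamma\Sigma-\gamma(t_1\xi_1+t_2\xi_2)=u_1\cdot A_++u_2\cdot A_--\lambda\cdot(u_1+u_2)\ge\frac N\gamma-\gamma(N-\Sigma).
$$

This is (3), because $1-\gamma^{-2}=\beta^2$. ∎

We now specialize to two massless charm jets, for which $E_i^*=E_0\equiv(m^2-m_\chi^2)/2m$. Let $P=p_1+p_2$ have energy $E$, mass $M$ and speed $v=|\vec P|/E$. Let $\theta$ be the laboratory opening angle. Let $\Theta$ be the angle between a jet in the rest frame of $P$ and the direction of $\vec P$. Then

$$
E_{1,2}=\tfrac12\big(E\pm|\vec P|\cos\Theta\big),\qquad M^2=4E_1E_2\sin^2\frac\theta2,\qquad z\equiv|\cos\Theta| . \tag{5}
$$

Three consequences follow.

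(1) Choosing $(t_1,t_2)=\pm(E_1,-E_2)$ gives $|E_1-E_2|\le\max\{\beta|\vec P|,\beta^2E\}$. Thus

$$
v\ge\beta\quad\Longrightarrow\quad z\le\beta . \tag{6}
$$

After one cut on the dijet speed, the endpoint of Ref. [10] survives arbitrary radiation.

(2) Put $\xi_\pm=(\xi_1\pm\xi_2)/2$ and

$$
a=\max\{\cos\tfrac\theta2,\ \beta\},\qquad b=\max\{\sin\tfrac\theta2,\ 2\beta\}.
$$

Since $|\vec V|^2=\delta^2\cos^2\frac\theta2+\Sigma^2\sin^2\frac\theta2$, Eq. (3) implies $\delta\,\xi_-+\Sigma\,\xi_+\le\beta\sqrt{a^2\delta^2+b^2\Sigma^2}$. Taking $\delta=\xi_-/a^2$ and $\Sigma=\xi_+/b^2$, we find that every signal event obeys

$$
\frac{\xi_-^2}{a^2}+\frac{\xi_+^2}{b^2}\le\beta^2 . \tag{7}
$$

(3) For $\cos\frac\theta2\ge\beta$ and $\sin\frac\theta2\ge2\beta$, the ellipse (7) cannot be reduced. To see this, take $k=0$ and $u_{1,2}=\gamma(1,\pm\beta\hat n)$. Then

$$
\xi_\mp=\tfrac12\beta\,\hat n\cdot(\vec n_1\pm\vec n_2).
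$$

The vectors $(\vec n_1\pm\vec n_2)/2$ are orthogonal and have lengths $a$ and $b$, so these events fill the ellipse as $\hat n$ covers the sphere. In this range of angles, radiation does not enlarge the allowed region at all.

### B. The orientation of the background

We call a background *single-current* if its amplitude has the form

$$
\mathcal M=\sum_j L^j_\mu(\zeta,P)\,\langle X|J_j^\mu(0)|0\rangle . \tag{8}
$$

Here $X$ is the observed hadronic system, $P$ is its momentum, the $J_j$ are vector or axial currents, and $\zeta$ denotes all other particles. The coefficients $L^j_\mu$ are arbitrary. The class contains $\nu\bar\nu\gamma^*$, $\nu\bar\nu Z$, $ZZ\to\nu\bar\nu q\bar q$, $eeZ$, $e\nu W$ and semileptonic $WW$ production. The bosons may be on or off shell, and the beams may radiate in any way.

For a general $X$, we find the thrust axis $\hat t$ in the rest frame of $P$ and define the jets there as $\frac M2(1,\pm\hat t)$. This defines $z$, and Eq. (5) still holds. For two massless partons it returns their momenta.

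**Result 2.** *At fixed $P$, every single-current background has the form*

$$
\frac{dB}{d^4P\,dz}=b_0(P)+b_2(P)\,z^2,\qquad 0\le z\le1 . \tag{9}
$$

*This form is preserved by cuts on $\zeta$, on $P$, and on properties of $X$ that are invariant under rotations in its rest frame.*

*Proof.* We adapt the standard argument of Ref. [13]. Write $X=\mathcal RX_0$, where the thrust axis of $X_0$ lies along $\vec P$ and $\mathcal R$ is a rest-frame rotation. The phase space factorizes into a measure on $X_0$ and the invariant measure on $\mathcal R$. The allowed cuts and the $L^j_\mu$ do not depend on $\mathcal R$.

Each current transforms as spin $0\oplus1$. The squared amplitude, summed over the spins in $X$, is therefore a linear combination of the functions $D^l_{mm'}(\mathcal R)$ with $l\le2$. Integration over the two azimuthal Euler angles leaves the Legendre polynomials $P_l(\cos\Theta)$. Adding the two signs of $\cos\Theta$ removes $l=1$. ∎

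No expansion in $\alpha_s$ has been made, so (9) includes hadronization. The allowed cuts include those on total charge, track multiplicity and the presence of leptons. We assume that a lepton veto removes events with a neutrino inside $X$.

### C. The discovery test

Fix a mass hypothesis, and select events with $v\ge\beta$ and any further cuts allowed by Result 2. Let $I(P)$ be the set of $z\in[0,\beta]$ that satisfy (7). We assign each event the weight

$$
w(z;P)=\begin{cases}1,&z\in I(P),\\ w_0(P)+w_2(P)z^2,&z\notin I(P),\end{cases}
\qquad \int_0^1w\,dz=\int_0^1w\,z^2dz=0 . \tag{10}
$$

The two conditions determine $w_0$ and $w_2$. Their coefficient matrix is the Gram matrix of $1$ and $z^2$ on a set containing $(\beta,1]$. It is therefore invertible, and $|w|$ is bounded by a constant depending only on $\beta$. If $I(P)$ is empty, then $w=0$.

**Result 3.** *Consider a Poisson sample of luminosity $\mathcal L$. Let it contain the two-jet signal of Section III A, with selected cross section $S$, and any single-current backgrounds. Then $W=\sum_iw_i$ satisfies*

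$$
\langle W\rangle=S\mathcal L,\qquad \mathrm{Var}\,W=(S+B_{\rm eff})\mathcal L,\qquad B_{\rm eff}=\int w^2\,dB . \tag{11}
$$

*If there is no signal, then for any fixed $\kappa>0$ with $1+\kappa w\ge0$ and any $0<p<1$,*

$$
\mathrm{Prob}\Big[\prod_i(1+\kappa w_i)\ge\frac1p\Big]\le p . \tag{12}
$$

*Proof.* By (6) and (7), every selected signal event has $w=1$. By (9) and (10), $\int w\,dB=0$. Equation (11) then gives the mean and variance of a Poisson sum. Without a signal, the nonnegative product in (12) has mean $\exp(\kappa\mathcal L\int w\,dB)=1$, and Markov's inequality gives (12). ∎

The inverse of the product is thus a valid $p$-value, computed from the observed events alone. If the masses are unknown, the products can be averaged over a fixed grid of hypotheses. The average still has unit mean, so (12) then includes the look-elsewhere effect.

To compare with Ref. [1], we use its criterion of a mean excess equal to five standard deviations, with signal fluctuations included. This requires

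$$
\mathcal L_5=\frac{25\,(S+B_{\rm eff})}{S^2}. \tag{13}
$$

## IV. The signature of light stop pairs at linear colliders

This section forecasts $S$ and $B_{\rm eff}$ at leading order. Its approximations affect the expected luminosity but not the validity of (12).

### A. Production and selection

The Born cross section is [5]

$$
\sigma=\frac{\pi\alpha^2\beta^3}{2s}\big(P_LQ_L^2+P_RQ_R^2\big),\qquad P_{L,R}=(1\mp P_{e^-})(1\pm P_{e^+}). \tag{14}
$$

We take a right-handed stop. For $s\gg M_Z^2$, its couplings are $Q_R\simeq2/(3c_W^2)\simeq0.87$ and $Q_L\simeq1/(3c_W^2)\simeq0.43$.

We select neutral multihadron events with no lepton and with

$$
v\ge\beta,\qquad M\ge E/3,\qquad P_T>\sqrt s\,\theta_v , \tag{15}
$$

where $\theta_v=10$ mrad is the assumed angle of the beam hole. Particles lost in the hole carry total transverse momentum at most $\sqrt s\,\theta_v$. The last cut therefore removes two-photon events without neutrinos.

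At leading order in $\beta$ the jets are independent and isotropic. Then $v^2$ is uniform on $[0,1]$ and $\vec P$ is isotropic. With $d=\sqrt s\,\theta_v/(2\gamma E_0)$, the acceptance of (15) is

$$
\mathcal A=\int 2\sqrt{v^2-d^2}\,dv=\Big[v\sqrt{v^2-d^2}-d^2\,\mathrm{arccosh}\frac vd\Big]_{v=\max(\beta,d)}^{v=\sqrt8/3}. \tag{16}
$$

### B. The irreducible background

For $E\ll M_W$, the leading source of a neutral hadronic system recoiling against neutrinos is $e^+e^-\to\nu\bar\nu\gamma^*$. The soft photon couples to the beam momenta $q_\pm$ through

$$
j^\mu=\frac{q_-^\mu}{q_-\cdot P}-\frac{q_+^\mu}{q_+\cdot P},\qquad -j^2=\frac{4}{M^2+P_T^2}.
$$

Let $\sigma_\nu$ be the cross section for $e^+e^-\to\nu\bar\nu$, and $R$ the usual hadronic ratio at mass $M$. Write $v=\tanh y$, and let $\eta\in[-y,y]$ be the rapidity of $P$ along the beam. Then

$$
dB=\sigma_\nu\,4\pi\alpha(-j^2)\frac{d^3P}{2E(2\pi)^3}\,\frac{\alpha R}{3\pi}\frac{dM^2}{M^2}
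=\sigma_\nu\frac{4\alpha^2R}{3\pi^2}\tanh y\,dy\,\frac{dE}{E}\,d\eta . \tag{17}
$$

The spatial part of $j$ points along the beam and has length $2\cosh^2\eta/E$. Projecting it transverse to $\vec P$ shows that the longitudinal fraction of the photon is $\sinh^2\eta/\sinh^2y$. The integral of this fraction over $\eta$ is

$$
f(y)=\coth y-\frac{y}{\sinh^2y}.
$$

For massless quarks, transverse and longitudinal photons give the $z$ densities $\frac34(1+z^2)$ and $\frac32(1-z^2)$. Dropping the $P_T$ cut, which can only increase $B_{\rm eff}$, we obtain

$$
dB=\frac{\sigma_\nu\alpha^2R}{\pi^2}\tanh y\,\big[2y+f+(2y-3f)z^2\big]\,dy\,dz\,\frac{dE}{E}. \tag{18}
$$

At leading order in $\beta$ we have $\cos\frac\theta2=\tanh y$, $|\xi_-|=z\tanh y$ and $d\xi_+=dE/E$. Hence $I(P)=[0,h]$, with $h^2=\beta^2-\xi_+^2/b^2$. This half-ellipse has area $\pi\beta^2b/2$. Treating $R$ as constant, the background inside it is

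$$
B_{\rm in}=\frac{\sigma_\nu\alpha^2R\beta^2}{2\pi}K,\qquad
K=\int_{\mathrm{artanh}\,\beta}^{\mathrm{arccosh}\,3}(2y+f)\tanh y\,\max\{\mathrm{sech}\,y,2\beta\}\,dy . \tag{19}
$$

The mass splitting has dropped out, because (18) depends on the energy scale only through $dE/E$.

For the whole radiation-free signal region, without the cuts (15), we set $b=\mathrm{sech}\,y$ and integrate over all $y>0$. The three integrals needed are

$$
\int_0^\infty\frac{dy}{\cosh y}=\int_0^\infty\frac{y\sinh y}{\cosh^2y}\,dy=\frac\pi2,\qquad \int_0^\infty\frac{y\,dy}{\sinh y}=\frac{\pi^2}{4}.
$$

They give $K=2\pi-\pi^2/4$, and therefore

$$
B_{\rm full}=\Big(1-\frac\pi8\Big)\alpha^2\beta^2R\,\sigma_\nu . \tag{20}
$$

At the point of Ref. [1] this is about 0.35 fb. The process is not among the backgrounds listed in Refs. [1, 5], and the total retained by the network of Ref. [1] is only 0.20 fb. Our test cancels it whether or not it has been anticipated.

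It remains to include the events outside $I(P)$. Solving (10) for $I=[0,h]$ gives

$$
\int_h^1w^2dz=h^2q(h),\qquad q(h)=\frac{9+9h-h^2-h^3+4h^4}{(1-h)^3(4+7h+4h^2)} .
$$

The numerator of $q$ increases with $h$ and its denominator decreases, so $q(h)\le q(\beta)$. Over the half-ellipse, $\int h^2d\xi_+\big/\int h\,d\xi_+=8\beta/3\pi$.

The ratio $f/2y=\int_0^1\sinh^2(xy)\,dx/\sinh^2y$ decreases with $y$. Hence $(2y-3f)/(2y+f)$ rises from 0 at $y=0$ to 0.23 at $\cosh y=3$, and the bracket in (18) is at most 1.23 times its value at $z=0$. Combining these factors, to the accuracy of (19),

$$
B_{\rm eff}\le\big[1+1.05\,\beta\,q(\beta)\big]B_{\rm in}. \tag{21}
$$

### C. Benchmark points

We use $\alpha=1/128$ in (14), and $\alpha=1/130$ and $R=3.8$ in (19). With $\rho=M_W^2/s$, $W$ exchange gives

$$
\sigma_\nu=P_L\frac{G_F^2M_W^2}{2\pi}\Big[1+2\rho-2\rho(1+\rho)\ln\frac{1+\rho}{\rho}\Big].
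$$

This equals 47, 6.5 and 10.7 pb for the three cases in Table I. We round these values up to allow for $Z$ exchange and radiative return.

We set $S=0.6\,\sigma\mathcal A$. The factor 0.6 normalizes case A, before (15), to the preselected signal of 1.1 fb in Ref. [1]. We assume the same factor in cases B and C. Coulomb enhancement and the loss of rate from beam radiation are not added.

| | A | B | C |
|---|---|---|---|
| $\sqrt s$ (GeV) | 500 | 500 | 2000 |
| $(m,m_\chi)$ (GeV) | (243, 223) | (243, 223) | (930, 910) |
| $(P_{e^-},P_{e^+})$ | (0, 0) | (0.8, −0.3) | (0.8, 0) |
| $\beta$ | 0.235 | 0.235 | 0.368 |
| $\sigma$ (fb) | 1.83 | 3.5 | 0.65 |
| $\mathcal A$ | 0.81 | 0.81 | 0.48 |
| $S$ (fb) | 0.89 | 1.7 | 0.186 |
| $\sigma_\nu$ (pb) | 50 | 10 | 11 |
| $K$ | 1.74 | 1.74 | 2.26 |
| $B_{\rm in}$ (fb) | 0.17 | 0.034 | 0.12 |
| $B_{\rm eff}$ from (21) (fb) | 0.35 | 0.07 | 0.43 |
| $\mathcal L_5$ (fb$^{-1}$) | **39** | **15** | **450** |

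*Table I. Leading-order estimates from Eqs. (13)–(21). No events were simulated.*

We add three comments.

- In case A, the test needs about the same luminosity as the network of Ref. [1]. It does so with no background prediction, with the virtual-photon background included, and with a beam hole in place of full angular coverage.

- The reduction in case B comes from beam polarization, which would also help a conventional search. This estimate depends little on the background approximation. Tripling $B_{\rm eff}$ and losing a further quarter of the signal gives 23 fb$^{-1}$.

- Case C lies above the LHC limits of Section II. In all three cases, the neglected terms of relative order $\beta^2$ and $E^2/M_W^2$ can change the rates by tens of percent.

## V. Conclusion and discussions

We have shown that the signal region (6)–(7) holds for any radiation emitted before the stops decay, and that it is the smallest possible over a stated range of opening angles. The weights (10) count each selected signal event once and cancel every single-current background. The resulting significance needs no beam spectrum, background normalization or model of background hadronization. The improvement over earlier searches is this guarantee, obtained at about the same estimated luminosity. We do not set a new LHC limit.

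The exact statements assume that the hadronic system is fully measured. Finite resolution, particles lost along the beam and overlaid beam-induced hadrons distort (9), and their effect requires a detector study. Table I is therefore more idealized in this respect than the simulations of Refs. [1, 5]. Jet masses and radiation mixed into the jets can also move signal events outside (7). This reduces the efficiency but does not affect (12).

Some backgrounds are not of the form (8). Tau pairs must be rejected by track multiplicity, and $\gamma W$ fusion by its nonzero hadronic charge. Nonresonant $WW$ fusion is suppressed by powers of $E/M_W$. Table I assumes that these are negligible. A residual cross section $B'$ shifts $\langle W\rangle$ by at most $\mathcal LB'\max|w|$, so only an upper bound on it is needed.

Finally, the direct search loses acceptance when $2\gamma E_0$ approaches $\sqrt s\,\theta_v$. Smaller splittings can be reached by tagging an initial-state photon [17], at a cost in rate. Results 1–3 apply unchanged to the tagged sample, since the photon is part of $k$ for the signal and part of $\zeta$ for the background.
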